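\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.35in]{geometry}

\newcommand{\af}{{\mathrm{af}}}
\newcommand{\al}{\alpha}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\begin{document}
\title[A short proof of the equivariant homology Pieri rule]{A short proof of the equivariant homology Pieri rule for the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Lam and Shimozono's positive Pieri rule for the torus-equivariant homology of the affine Grassmannian of $SL_n$. The special Schubert classes are shown to be the divided differences of one explicit polynomial with values in the affine nilHecke ring. Each nonzero coordinate of this polynomial is a product of linear factors, and the rule is read off from the factors.
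\end{abstract}

\maketitle

\section{Introduction}
Let $\Gr$ be the affine Grassmannian of $SL_n$, where $n\ge2$, and let $T\subset SL_n$ be the diagonal torus. The Pontryagin product makes the equivariant homology $H_T(\Gr)$ a commutative algebra over $S=H^T(\pt)$. Its Schubert basis $\{\xi_w\}$ is indexed by the set $W_\af^0$ of Grassmannian elements of the affine symmetric group, and we write
\begin{align}\label{E:struct}
  \xi_u\xi_v=\sum_{w\in W_\af^0} d_{uv}^w\,\xi_w.
\end{align}
The $d_{uv}^w$ are equivariant Gromov--Witten invariants of the flag variety \cite{P,LS:Q}, and hence nonnegative polynomials in the simple roots \cite{Mih}. When $u$ is one of the special elements $\sigma_m=r_{m-1}\dotsm r_1r_0$, Lam and Shimozono \cite[\S5]{LS} found an explicit formula for them in which the positivity is visible. We give a short proof of this Pieri rule, both in its divided difference form (Theorem \ref{T:Pieri}) and as a sum of products of positive roots (Corollary \ref{C:positive}).

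The proof in \cite{LS} inverts a matrix of localizations to express $\xi_{\sigma_m}$ through certain translations $t_q$. It then expands each $t_q$ using a normal form that depends on $q$, and compares the results for different $q$ by a rotation argument and an induction. Brahma \cite{Br} has recently proved Pieri rules in the more general setting of equivariant $K$-homology, which we do not treat. He obtains the special classes from the $t_q$ by the star action and Lagrange interpolation. He expands the $t_q$ using Yang--Baxter identities and a classification of the elements below them, in which proper and full supports are distinguished.

Both arguments start from the same reduced word for $t_q$, namely \eqref{E:standard} below. We use a different one, \eqref{E:word}, whose roots depend on $q$ only through a single variable. The translations are then visibly values of one polynomial (Lemma \ref{L:values}), and the coordinates of this polynomial are found by commuting letters (Proposition \ref{P:factor}). No matrix inversion, rotation, Yang--Baxter identity or classification is needed. The normal forms of \cite{LS} enter only at the end, to put the answer into the notation of that paper. Apart from basic facts on Coxeter groups and nilHecke rings, we use only Peterson's characterization of the Schubert basis, which is also the starting point of \cite{LS}.

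\section{The nilHecke model of $H_T(\Gr)$}

\subsection{The nilHecke ring at level zero}
Put $I=[1,n-1]$ and $I_\af=[0,n-1]$. The affine symmetric group $W_\af$ has Coxeter generators $r_i$ for $i\in I_\af$. An element lies in $W_\af^0$ if none of its reduced words ends with a letter of $I$. We use the subword property of Bruhat order \cite[Theorem 2.2.2]{BB}: given any reduced word for $w$, we have $x\le w$ exactly when some subword of it is a reduced word for $x$.

Write $S=\Z[a_1,\dotsc,a_n]/(a_1+\dotsm+a_n)$ and $\al_i=a_i-a_{i+1}$. Letters of words and subscripts of $r$, $a$ and $\al$ are read modulo $n$, so that $a_0=a_n$. The positive roots are the $a_i-a_k$ with $1\le i<k\le n$. The group $W_\af$ acts on $S$, with $r_i$ exchanging $a_i$ and $a_{i+1}$ for every $i\in I_\af$.

Form the skew group ring of $W_\af$ over the fraction field of $S$, in which $wf=(w\cdot f)w$, and set $A_i=\al_i^{-1}(1-r_i)$. A product $A_{i_1}\dotsm A_{i_l}$ vanishes if the word $i_1\dotsm i_l$ is not reduced. Otherwise it depends only on $x=r_{i_1}\dotsm r_{i_l}$ and is denoted $A_x$. The level zero nilHecke ring is the subring $\A=\bigoplus_{x\in W_\af}SA_x$; see \cite{KK,P}.

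Since $wr_i=w-(w\cdot\al_i)\,wA_i$, induction on $l$ gives the expansion of \cite{AJS,Bi}:
\begin{align}\label{E:expand}
  r_{i_1}\dotsm r_{i_l}=\sum_{R\subseteq[1,l]}\ \prod_{s\in R}\gamma_s\ \prod_{s\in R}A_{i_s},
  \qquad \gamma_s=-r_{i_1}\dotsm r_{i_{s-1}}\cdot\al_{i_s}.
\end{align}
Here the $A_{i_s}$ are multiplied in increasing order of $s$, and the word need not be reduced. We call $\gamma_s$ the \emph{weight} of the $s$-th letter.

\subsection{Peterson's basis}
The following theorem is due to Peterson \cite{P}. Published accounts are \cite[\S4]{Lam} and \cite[\S6]{LS:Q}.

\begin{thm}\label{T:Peterson}
For each $u\in W_\af^0$ there is exactly one element $j_u=\sum_{x\in W_\af}j_u^xA_x$ of $\A$ that commutes with $S$ and satisfies $j_u^x=\delta_{ux}$ for all $x\in W_\af^0$. The constant $d_{uv}^w$ in \eqref{E:struct} equals $j_u^{wv^{-1}}$ if $\ell(wv^{-1})=\ell(w)-\ell(v)$, and is zero otherwise.
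\end{thm}

A Pieri rule is therefore a formula for $j_{\sigma_m}^x$, where $1\le m\le n-1$ and $x\in W_\af$.

\subsection{Divided differences}
For $f\in S[z]$ and a set of \emph{nodes} $E\subseteq I_\af$, let
\begin{align*}
  \Delta_Ef=\sum_{i\in E}\frac{f(a_i)}{\prod_{k\in E\setminus\{i\}}(a_i-a_k)}.
\end{align*}
In particular $\Delta_\emptyset=0$. We need two classical identities:
\begin{align}
\label{E:one} \Delta_E1&=\delta_{|E|,1},\\
\label{E:Leibniz} \Delta_E\bigl((z-b)f\bigr)&=\Delta_{E\setminus\{i\}}f+(a_i-b)\,\Delta_Ef
\qquad\text{for $i\in E$ and $b\in S$.}
\end{align}
For the first, take the coefficient of $z^{|E|-1}$ in Lagrange's interpolation formula for the constant $1$. For $b=a_i$ the second says that \emph{a factor $z-a_i$ cancels the node $i$}. This is clear from the definition, and the general case follows by linearity. Taking $b=0$ and inducting on the degree, we see that $\Delta_Ef\in S$ for all $f\in S[z]$.

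\section{Interpolation formula for the special classes}

\subsection{Hooks}
For $i\in I_\af$ consider the word
\begin{align}\label{E:word}
  \w_i=(i-1)(i-2)\dotsm(i-n+1)\ \big|\ 1\,2\dotsm(n-1),
\end{align}
and let $\tau_i\in W_\af$ be its product. The bar separates the two halves of the word. The first half contains every letter other than $i$ once, and it ends with $i+1$.

Let $J\subsetneq I_\af$ and $K\subseteq I$. Choose $i\notin J$, and let $\w(J,K)$ be the subword of $\w_i$ that keeps the letters of $J$ in the first half and the letters of $K$ in the second. In the first half $k$ precedes $k-1$ (modulo $n$) whenever both lie in $J$. So the choice of $i$ affects $\w(J,K)$ only by exchanges of commuting letters, and the product $A_{J,K}$ of the $A_k$ along $\w(J,K)$ is well defined. We call $x\in W_\af$ a \emph{hook} if it has a reduced word of the form $\w(J,K)$.

Define polynomials $F_x\in S[z]$ by the following identity in $S[z]\otimes_S\A$:
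\begin{align}\label{E:F}
  \sum_{x\in W_\af}F_x(z)\,A_x=\sum_{J\subsetneq I_\af}\ \sum_{K\subseteq I}\ \prod_{k\in J}(z-a_k)\prod_{k\in K}(a_k-a_n)\ A_{J,K}.
\end{align}
Thus $F_x=0$ unless $x$ is a hook.

\begin{lem}\label{L:values}
For every $i\in I_\af$, the element $\tau_i$ commutes with $S$ and equals $\sum_xF_x(a_i)A_x$.
\end{lem}
\begin{proof}
The product $\rho$ of the first half of $\w_i$ acts on $S$ by $a_k\mapsto a_{k-1}$ for all $k$, and the product of the second half acts by $a_k\mapsto a_{k+1}$. Hence $\tau_i$ acts trivially, that is, it commutes with $S$. The weights of the letter $k$ in the two halves are
\begin{align*}
  r_{i-1}\dotsm r_{k+1}\cdot(a_{k+1}-a_k)&=a_i-a_k &&(i-n<k<i),\\
  \rho\, r_1\dotsm r_{k-1}\cdot(a_{k+1}-a_k)&=\rho\cdot(a_{k+1}-a_1)=a_k-a_n &&(0<k<n).
\end{align*}
By \eqref{E:expand}, $\tau_i$ is the sum of the terms of \eqref{E:F} with $i\notin J$, evaluated at $z=a_i$. The terms with $i\in J$ vanish at $z=a_i$.
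\end{proof}

\subsection{Special classes as divided differences}

\begin{prop}\label{P:Newton}
For $1\le m\le n-1$ and $x\in W_\af$ we have $j_{\sigma_m}^x=\Delta_{[0,m]}F_x$.
\end{prop}
\begin{proof}
The element $\sum_x(\Delta_{[0,m]}F_x)A_x$ lies in $\A$. By Lemma \ref{L:values} it is a linear combination of $\tau_0,\dotsc,\tau_m$ over the fraction field of $S$, so it commutes with $S$. By Theorem \ref{T:Peterson} it remains to check its coefficients at $x\in W_\af^0$.

Suppose that $\w(J,K)$ is a reduced word for such an $x$. It cannot end with a letter of $I$, so $K=\emptyset$. If $k\in J\cap I$ then $k-1\in J$, for otherwise the choice $i=k-1$ would put $k$ last. Hence $J=[0,l-1]$ and $x=\sigma_l$ for some $0\le l\le n-1$, where $\sigma_0=\id$. It follows that
\begin{align*}
  F_{\sigma_l}=(z-a_0)(z-a_1)\dotsm(z-a_{l-1})
\end{align*}
and that $F_x=0$ for all other $x\in W_\af^0$. If $l>m$ then $F_{\sigma_l}$ vanishes at $a_0,\dotsc,a_m$, so $\Delta_{[0,m]}F_{\sigma_l}=0$. If $l\le m$ then cancelling nodes gives $\Delta_{[0,m]}F_{\sigma_l}=\Delta_{[l,m]}1=\delta_{lm}$.
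\end{proof}

\begin{rem}
That $j_{\sigma_m}$ is a divided difference of translations is known. It is equivalent to the alternating formula of \cite[\S4]{LS} for $SL_n$, and its $K$-theoretic form is \cite[Proposition 2.4]{Br}. A Newton series of the same kind generates Molev's dual homogeneous symmetric functions \cite{Mol,LS:double}. What we add is the explicit interpolating polynomial \eqref{E:F}. The first halves of the words $\w(J,K)$ are Lam's cyclically decreasing words \cite{Lam:Stanley}, weighted as in the nilCoxeter products of Fomin and Kirillov \cite{FK}. The word \eqref{E:word} comes from the usual expression for the translation by a unit vector in the extended affine symmetric group.
\end{rem}

\section{Proof of the Pieri rule}

\subsection{Factoring $F_x$}
Let $\Supp(x)\subseteq[0,n-1]$ be the set of letters in a reduced word for $x$. We regard it as a set of integers, so its \emph{components} are its maximal subintervals, which do not wrap around from $n-1$ to $0$. Let $B(x)$ be the set of minima of the components, and put $c(x)=|B(x)|$. Define
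\begin{align*}
  D(x)=\{k\in I\mid r_kr_{k-1}\le x\},\qquad U(x)=\{k\in I\mid r_{k-1}r_k\le x\}.
\end{align*}
By the subword property these sets can be read from any reduced word for $x$: we have $k\in D(x)$ if and only if some $k$ precedes some $k-1$, and $k\in U(x)$ if and only if some $k$ follows some $k-1$. Their union is $\Supp(x)\setminus B(x)$.

\begin{prop}\label{P:factor}
Let $x$ be a hook. Then $\w(J,K)$ is a reduced word for $x$ if and only if
\begin{align}\label{E:pairs}
  J=D(x)\sqcup\bigl(B(x)\setminus C\bigr)\quad\text{and}\quad K=U(x)\sqcup C\qquad\text{for some $C\subseteq B(x)\cap I$.}
\end{align}
Consequently $\ell(x)=c(x)+|D(x)|+|U(x)|$ and
\begin{align}\label{E:factor}
  F_x(z)=(z-a_n)^{c(x)}\prod_{k\in D(x)}(z-a_k)\prod_{k\in U(x)}(a_k-a_n).
\end{align}
\end{prop}
\begin{proof}
Let $\w(J,K)$ be a reduced word for $x$, so that $\Supp(x)=J\cup K$. The letter $0$, if it occurs, lies in $B(x)$ and in $J$ but not in $K$. Let $k\in\Supp(x)\cap I$.

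Suppose that $k\notin B(x)$, so that $k-1$ occurs in the word. A letter $k$ in the first half precedes every $k-1$, and a letter $k$ in the second half follows every $k-1$. Thus $k\in J$ if and only if $k\in D(x)$, and $k\in K$ if and only if $k\in U(x)$.

Suppose that $k\in B(x)$, so that $k-1$ does not occur. Form the word with the choice $i=k-1$. Then the place for $k$ in the first half is at its end. The place for $k$ in the second half is preceded there only by letters of $[1,k-2]$, which commute with $k$. Since the word is reduced, $k$ lies in exactly one of $J$ and $K$, and moving it to the other set gives another reduced word for $x$. The set $J$ stays proper because it omits $k-1$.

So every pair $(J,K)$ for $x$ has the form \eqref{E:pairs}, and starting from one pair we reach all choices of $C$ by moving letters one at a time. Now sum the corresponding terms of \eqref{E:F}. Each $k\in B(x)\cap I$ contributes the factor $(z-a_k)+(a_k-a_n)=z-a_n$. If $0\in B(x)$, it contributes $z-a_0=z-a_n$ as well.
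\end{proof}

\begin{rem}
The device of adding the weights of two positions of an extreme letter is taken from the evaluation of localizations in \cite[\S5]{LS}. The sets $U(x)$ and $D(x)$ play the role of the edge labels $L$ and $R$ in \cite[\S4]{Br}, and products with a free variable are attached to proper cyclic intervals in \cite[\S3]{Br}. Nonequivariantly, hook words appear in the Murnaghan--Nakayama rule of \cite{BSZ}.
\end{rem}

\subsection{The statistics of Lam and Shimozono}
Propositions \ref{P:Newton} and \ref{P:factor} already determine $j_{\sigma_m}^x$. We now recall the notation in which the rule is stated in \cite{LS}, and express it through $D(x)$ and $U(x)$.

Let $\theta=a_1-a_n$. For $0\le q\le n-2$ let $t_q$ be the translation by the coroot $r_q\dotsm r_1\cdot\theta^\vee$. Conjugating $t_0=r_0r_\theta=r_0r_1\dotsm r_{n-1}\dotsm r_1$ by $r_q\dotsm r_1$ shows that $t_q$ is the product of the word
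\begin{align}\label{E:standard}
  q\dotsm1\,0\ \ 1\,2\dotsm(n-1)\ \ (n-2)\dotsm(q+1).
\end{align}

\begin{lem}\label{L:below}
We have $x\le t_q$ if and only if $x$ is a hook and $q+1\notin D(x)$.
\end{lem}
\begin{proof}
The relation $(r_1\dotsm r_{n-1})r_k=r_{k+1}(r_1\dotsm r_{n-1})$, valid for $1\le k\le n-2$, turns \eqref{E:standard} into $\w_{q+1}$. Both words are reduced, because the translation by a coroot $\mu$ has length $\sum_{\al>0}|\langle\mu,\al\rangle|=2n-2$. Hence $x\le t_q$ if and only if $x$ has a reduced word $\w(J,K)$ with $q+1\notin J$. For a hook $x$, the smallest set $J\cap I$ allowed by \eqref{E:pairs} is $D(x)$.
\end{proof}

A word is a $V$ if it strictly decreases and then strictly increases, and a $\Lambda$ if it strictly increases and then strictly decreases; monotone words count as both. A \emph{$q$-factorization} of $x\le t_q$ is a reduced word for $x$ made of one $V$ for each component of $\Supp(x)\cap[0,q]$, followed by one $\Lambda$ for each component of $\Supp(x)\cap[q+1,n-1]$. Each piece has that component as its set of letters, and the components are taken in increasing order. To obtain one, take a subword of \eqref{E:standard} that is a reduced word for $x$. It is a $V$ in the letters $[0,q]$ followed by a $\Lambda$ in the letters $[q+1,n-1]$, and within each of these two parts the letters of different components commute.

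Let $S_1$ and $S_2$ be the sets of letters that occur to the left and to the right, respectively, of the minimum of their $V$. Let $S_1'$ and $S_2'$ be the sets of letters that occur to the left and to the right of the maximum of their $\Lambda$. Let $\epsilon=1$ if $q$ and $q+1$ both lie in $\Supp(x)$, and $\epsilon=0$ otherwise.

\begin{lem}\label{L:dictionary}
For any $q$-factorization of $x\le t_q$ we have
\begin{align*}
  D(x)=S_1\sqcup(S_2'+1),\qquad U(x)\setminus\{q+1\}=S_2\sqcup(S_1'+1),
\end{align*}
and $q+1\in U(x)$ if and only if $\epsilon=1$. In particular the $q$-factorization is unique.
\end{lem}
\begin{proof}
Only those $k\in I$ with $k-1,k\in\Supp(x)$ can lie in any of these sets. If $k\le q$, both letters belong to one $V$. A letter $k$ to the left of its minimum precedes every $k-1$, and one to the right follows every $k-1$. If $k>q+1$, both letters belong to one $\Lambda$. A letter $k-1$ to the left of its maximum precedes every $k$, and one to the right follows every $k$. Finally, every $q$ precedes every $q+1$.
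\end{proof}

\subsection{The Pieri rule}
Write $\al_i^k=\al_i+\dotsm+\al_k=a_i-a_{k+1}$. For $x\le t_q$ put
\begin{align*}
  M(x,q)=(\al_0^q)^{\epsilon}\prod_{k\in S_2}\al_0^{k-1}\prod_{k\in S_1'}\al_0^k.
\end{align*}
By Lemma \ref{L:dictionary} this equals $\prod_{k\in U(x)}(a_n-a_k)$. It is thus independent of $q$, and we denote it by $M(x)$.

Fix $1\le m\le n-1$. Since $j_{\sigma_m}^{\id}=0$, we take $x\ne\id$. Let $q_1<\dotsm<q_p$ be those $q\in[0,m-1]$ for which $x\le t_q$. If $p\ge1$, use the $q_1$-factorization of $x$ to define
\begin{align*}
  Y(x,m)=(\al_0^{q_1})^{c(x)-1}\prod_{k\in S_2'\cap[m,n-1]}(-\al_{q_1+1}^k).
\end{align*}
For $1\le s<p$ let $\beta_s=\al_{q_s+1}^{q_{s+1}}$. The reflection $r_{\beta_s}$ exchanges $a_{q_s+1}$ and $a_{q_{s+1}+1}$, and we let $\partial_{\beta_s}=\beta_s^{-1}(1-r_{\beta_s})$ act on $S$.

\begin{thm}[Lam and Shimozono \cite{LS}]\label{T:Pieri}
Let $1\le m\le n-1$ and $\id\ne x\in W_\af$. If $p=0$ then $j_{\sigma_m}^x=0$. Otherwise
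\begin{align*}
  j_{\sigma_m}^x=(-1)^{\ell(x)-m+p-1}M(x)\,\partial_{\beta_{p-1}}\dotsm\partial_{\beta_2}\partial_{\beta_1}Y(x,m).
\end{align*}
\end{thm}
\begin{proof}
If $x$ is not a hook, then $p=0$ by Lemma \ref{L:below} and $j_{\sigma_m}^x=0$ by Proposition \ref{P:Newton}. Let $x$ be a hook and put $i_s=q_s+1$. By Lemma \ref{L:below} the set $E=\{i_1,\dotsc,i_p\}$ equals $[1,m]\setminus D(x)$. Apply $\Delta_{[0,m]}$ to \eqref{E:factor}. As $c(x)\ge1$, there is a factor $z-a_n$ to cancel the node $0$, and the factors $z-a_k$ with $k\in D(x)\cap[1,m]$ cancel their nodes. So Proposition \ref{P:Newton} gives
\begin{align}\label{E:rule}
  j_{\sigma_m}^x=\prod_{k\in U(x)}(a_k-a_n)\cdot\Delta_Eg,
  \qquad g(z)=(z-a_n)^{c(x)-1}\prod_{\substack{k\in D(x)\\ k>m}}(z-a_k).
\end{align}
This vanishes if $p=0$. For $p\ge1$ it is the asserted formula in different notation, as we now check.

Let $N=\deg g$. Lemma \ref{L:dictionary}, applied with $q=q_1<m$, gives
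\begin{align*}
  M(x)=(-1)^{|U(x)|}\prod_{k\in U(x)}(a_k-a_n),\qquad Y(x,m)=(-1)^Ng(a_{i_1}).
\end{align*}
We cancelled $m+1-p$ of the $\ell(x)$ linear factors of \eqref{E:factor}, so $|U(x)|+N=\ell(x)-m+p-1$. This accounts for the sign.

Let $E_s=\{i_1,\dotsc,i_s\}$, so that $g(a_{i_1})=\Delta_{E_1}g$. The coefficients of $g$ are polynomials in $a_{m+1},\dotsc,a_n$ and are therefore fixed by every $r_{\beta_s}$. Hence
\begin{align*}
  (1-r_{\beta_s})\cdot\Delta_{E_s}g&=\Delta_{E_s}g-\Delta_{E_{s+1}\setminus\{i_s\}}g\\
  &=\Delta_{E_{s+1}}\bigl((z-a_{i_{s+1}})g-(z-a_{i_s})g\bigr)=\beta_s\,\Delta_{E_{s+1}}g.
\end{align*}
Thus $\partial_{\beta_{p-1}}\dotsm\partial_{\beta_1}\,g(a_{i_1})=\Delta_Eg$.
\end{proof}

\subsection{Positivity}
Suppose that $p\ge1$, and keep the notation of the last proof. Write $g=\prod_{s=1}^N(z-a_{k_s})$ with $m<k_1\le\dotsm\le k_N\le n$. That is, list the elements of $D(x)$ greater than $m$, followed by $c(x)-1$ copies of $n$. The following is the positive expansion described in \cite[\S5]{LS}.

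\begin{cor}\label{C:positive}
With $\nu(R,s)=1+|R\cap[1,s]|$ we have
\begin{align*}
  j_{\sigma_m}^x=\prod_{k\in U(x)}(a_k-a_n)\sum_{\substack{R\subseteq[1,N]\\|R|=p-1}}\ \prod_{s\in[1,N]\setminus R}\bigl(a_{i_{\nu(R,s)}}-a_{k_s}\bigr),
\end{align*}
and every linear factor on the right is a positive root.
\end{cor}
\begin{proof}
In \eqref{E:rule}, remove the factors $z-a_{k_1},\dotsc,z-a_{k_N}$ of $g$ in this order by \eqref{E:Leibniz}, always taking $i$ to be the smallest remaining node. Step $s$ either deletes the node $i$, or keeps it and produces the factor $a_i-a_{k_s}$. Let $R$ be the set of steps at which a node is deleted. By \eqref{E:one} and $\Delta_\emptyset=0$, the surviving terms are those in which exactly one node is left, that is, those with $|R|=p-1$. The factors are positive roots because $U(x)\subseteq I$ and $1\le i\le m<k_s\le n$.
\end{proof}

\begin{ex}
We recompute the example of \cite[\S5]{LS}, in which $n=8$, $m=4$ and $x=r_0r_4r_5r_7r_4r_2r_1$. This element is a hook, with reduced word $520\,|\,1457$. We have $B(x)=\{0,4,7\}$, $D(x)=\{2,5\}$ and $U(x)=\{1,5\}$, so
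\begin{align*}
  F_x=(z-a_8)^3(z-a_2)(z-a_5)(a_1-a_8)(a_5-a_8).
\end{align*}
The nodes $0$ and $2$ cancel, leaving $E=\{1,3,4\}$ and $(k_1,k_2,k_3)=(5,8,8)$. The sets $R=\{2,3\}$, $\{1,3\}$, $\{1,2\}$ give
\begin{align*}
  j_{\sigma_4}^x=(a_1-a_8)(a_5-a_8)\bigl((a_1-a_5)+(a_3-a_8)+(a_4-a_8)\bigr),
\end{align*}
in agreement with \cite{LS}.
\end{ex}

\end{document}
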